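\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\Int{{\rm Int}\,}
\def\dist{{\rm dist}\,}
\def\Re{{\rm Re}\,}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\D{{\mathcal D}_\kappa}
\def\z{{\mathbf z}}
\def\la{\lambda}

\begin{document}
\title[Prescribing matrix entries beyond admissible sets]{Prescribing matrix entries of Hilbert space operators beyond admissible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Tomilov proved that, for an operator tuple whose essential numerical range has interior points, the main diagonal and all small entries on a set $B$ can be preassigned, provided that every finite family of rows and columns has a common position outside $B$. We show that it is enough to consider two rows or columns at a time, if the common positions are taken from an infinite principal submatrix avoiding $B$. Our bounds on the entries do not depend on the length of the tuple and have optimal order. For split sets, the new condition is necessary and sufficient. For arbitrary sets, we prove that no Borel criterion exists.
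\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a complex separable Hilbert space of infinite dimension, and let $B(H)$ be the algebra of bounded operators on $H$. Every orthonormal basis $(u_n)_{n=1}^\infty$ turns a tuple $\T=(T_1,\dots,T_k)\in B(H)^k$ into a matrix with entries
\[
\langle \T u_j,u_n\rangle=(\langle T_1u_j,u_n\rangle,\dots,\langle T_ku_j,u_n\rangle)\in\CC^k .
\]
This paper is about the portion of that matrix which can be chosen at will.

Most of the literature concerns the main diagonal $\Delta=\{(n,n):n\in\NN\}$. The role of the essential numerical range $W_e(\T)$ there goes back to Stout \cite{Stout}, Fan \cite{Fan} and Herrero \cite{Herrero}. Bourin \cite{Bourin} passed to operator-valued diagonals, and M\"uller and Tomilov treated tuples \cite{MT19}, three adjacent diagonals \cite{MT21} and, recently, diagonals depending on a parameter \cite{MT25}. The work closest to ours is their paper \cite{MT}, where large off-diagonal arrays are prescribed.

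To describe it, fix $B\subset(\NN\times\NN)\setminus\Delta$. A \emph{line} is a row or a column. Position $n$ of column $j$ is the entry $(n,j)$, and position $n$ of row $j$ is the entry $(j,n)$; in both cases $j$ is the \emph{index} of the line. A position is \emph{prescribed} if the entry belongs to $B\cup\Delta$, and \emph{free} otherwise. In these terms, $B$ is \emph{admissible} in the sense of \cite{MT} if any finitely many lines have a common free position.

We say that $\T$ \emph{realizes} an array $\{a_{nj}:(n,j)\in B\cup\Delta\}\subset\CC^k$ if $\langle\T u_j,u_n\rangle=a_{nj}$ on $B\cup\Delta$ for some orthonormal basis $(u_n)$. Distances in $\CC^k$ refer to the maximum norm $\|\cdot\|_\infty$. A point $a\in\Int W_e(\T)$ is \emph{$\e$-interior} if $\dist(a,\partial W_e(\T))>\e$. Call $B$ \emph{universal} if for all $k$, $\T\in B(H)^k$ and $\e>0$ there is $\delta>0$ such that $\T$ realizes every array whose diagonal entries are $\e$-interior and which satisfies
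\begin{equation}\label{sums}
\sup_n\sum_{j:(n,j)\in B}\|a_{nj}\|_\infty\le\delta,\qquad
\sup_j\sum_{n:(n,j)\in B}\|a_{nj}\|_\infty\le\delta .
\end{equation}
The main result of \cite{MT}, Theorem 1.5, says that admissible sets are universal, with $\delta$ independent of $B$. For contractions, the proof there uses $\delta$ of order $\e^{3/2}/k$. The authors point out that admissibility is not necessary for patterns of zeros, and they leave the constraints on general arrays for further study. This leads to the following question.

\begin{problem}\label{problem}
Which sets $B$ are universal, and how large can $\delta$ be?
\end{problem}

We say that $B$ is \emph{$2$-admissible} if there is $Q\subset\NN$ with $B\cap(Q\times Q)=\emptyset$ such that any two lines have infinitely many common free positions in $Q$. If $B$ is admissible, then both $B$ and its symmetrization $B\cup\{(j,n):(n,j)\in B\}$ are $2$-admissible. Indeed, take $Q=\{n_1,n_2,\dots\}$, where $n_{s+1}$ is free in all lines of index at most $n_s$.

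The new class is much wider. For example, divide $\NN$ into infinite sets $P$ and $Q$. Assign to each $n\in Q$ a pair of lines with indices in $P$, using each pair infinitely often. Prescribe all entries outside $Q\times Q$, except position $n$ in the two lines assigned to $n$. This set is $2$-admissible, although no three lines with indices in $P$ have a common free position.

Our main result is the following.

\begin{theorem}\label{main}
Let $\T\in B(H)^k$ consist of contractions, let $\e>0$, and let $B\subset(\NN\times\NN)\setminus\Delta$ be $2$-admissible. Put
\[
\delta=\frac{\e^{3/2}}{250}\quad\text{if $B$ is symmetric},\qquad
\delta=\frac{\e^{3}}{2500}\quad\text{otherwise}.
\]
Suppose that $\{a_{nj}:(n,j)\in B\cup\Delta\}\subset\CC^k$ satisfies:
\begin{itemize}
\item[(i)] $a_{nn}$ is $\e$-interior for every $n\in\NN$;
\item[(ii)] the matrix with entries $\|a_{nj}\|_\infty$ on $B$ and zeros elsewhere has norm at most $\delta$ on $\ell^2$.
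\end{itemize}
Then there is an orthonormal basis $(u_n)_{n=1}^\infty$ in $H$ such that
\[
\langle\T u_j,u_n\rangle=a_{nj},\qquad (n,j)\in B\cup\Delta .
\]
\end{theorem}

By the Schur test, \eqref{sums} implies (ii), while the Hilbert matrix shows that (ii) allows non-summable rows. So, after rescaling $\T$, every $2$-admissible set is universal. For admissible $B$ we may symmetrize and fill the new entries with zeros. This recovers \cite[Theorem 1.5]{MT} with $\delta=\e^{3/2}/250$, whatever $k$ is. We have not optimized the constants, but neither of the exponents $3/2$ and $3$ can be lowered, even for $k=1$ (Proposition \ref{sharp}).

Any finite number of diagonals can be prescribed by \cite[Corollary 1.6]{MT}. On the other hand, an admissible set never contains a nonempty periodic family of diagonals. Theorem \ref{main} covers such families with density arbitrarily close to one.

\begin{corollary}\label{periodic}
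For every $\rho>0$ there is a periodic set $D\subset\ZZ\setminus\{0\}$ of density greater than $1-\rho$ with the following property. A tuple of contractions realizes every array $\{a_{nj}:n-j\in D\cup\{0\}\}$ whose diagonal entries are $\e$-interior and which satisfies
\[
\sum_{d\in D}\ \sup_{n-j=d}\|a_{nj}\|_\infty\le\frac{\e^{3/2}}{250}.
\]
\end{corollary}

We turn to necessity. Call $B$ \emph{split} if there is a partition $\NN=P\cup Q$, with $P$ infinite, such that each line with index in $P$ has finitely many free positions in $P$, and each line with index in $Q$ has finitely many prescribed positions in $Q$. Every $2$-admissible set lies in a split $2$-admissible set: thin out $Q$ so that its complement $P$ is infinite, and add $(P\times P)\setminus\Delta$. Thus split sets carry the full strength of Theorem \ref{main}. For them, the first part of Problem \ref{problem} has a complete answer.

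\begin{theorem}\label{split}
For a split set $B$ the following are equivalent:
\begin{itemize}
\item[(a)] $B$ is universal;
\item[(b)] any two lines have infinitely many common free positions;
\item[(c)] $B$ is $2$-admissible.
\end{itemize}
\end{theorem}

One would like a criterion as explicit as (b) for all sets. We prove that there is none. Identify the subsets of $(\NN\times\NN)\setminus\Delta$ with the points of a Cantor space. Admissibility, condition (b), and every other condition obtained by countably many quantifications over finite pieces of $B$ define Borel classes.

\begin{theorem}\label{borel}
The class of universal sets is not Borel. More precisely, suppose that a class $\mathcal C$ contains all symmetric $2$-admissible sets, and that for each $B\in\mathcal C$ the unilateral shift has a matrix with entries $19/20$ on $\Delta$ and $0$ on $B$. Then $\mathcal C$ is not Borel.
\end{theorem}

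So an uncountable quantifier, such as the choice of $Q$ in the definition of $2$-admissibility, is unavoidable. We do not claim that $2$-admissibility is necessary for sets which are not split, and we do not describe all universal sets.

Let us comment on the method. Three devices come from \cite{MT19,MT}: basis vectors are assembled from pieces that do not interact under $\T$, single entries are created by averaging over roots of unity, and completeness is forced by adding small components. In \cite{MT}, such a component is placed at a position which is free in all earlier lines, and we have no such positions. Instead, we first construct all $u_j$ with $j\notin Q$, so that the Gram form of the vectors $T_tu_j$, $T_t^*u_j$ splits into terms involving only two lines. These terms are then distributed among the positions in $Q$. Such splittings are known in finite dimensions as factor width two \cite{BCPT}. The obstruction behind Theorem \ref{split} is a variant of combinatorial orthogonality \cite{BBS}. The one behind Theorem \ref{borel} is the familiar index obstruction to quasidiagonality, a notion introduced in \cite{Halmos}.

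\section{Preliminaries and notations}

Inner products are linear in the first variable, $\Pi_L$ is the orthogonal projection onto $L$, and $\zeta=e^{2\pi i/3}$. A \emph{form} is a Hermitian quadratic form. Inequalities between forms, and series of forms, are understood pointwise.

\subsection{Numerical ranges and separated vectors}

The set $W_e(\T)$ consists of the limits of $\langle\T x_n,x_n\rangle$ along orthonormal sequences $(x_n)$. It is compact and convex \cite{LP}. We call $\langle\T x,x\rangle$ the \emph{value} of a unit vector $x$. We need the following result, see \cite[Corollary 4.5]{MT18} or \cite[Lemma 2.1]{MT}.

\begin{lemma}\label{codim}
If $\la\in\Int W_e(\T)$, then every subspace of finite codimension in $H$ contains a unit vector with value $\la$.
\end{lemma}

Until the end of Section \ref{sec:main}, $\T$ is a tuple of contractions for which $\e$-interior points exist. Then $\e<1$, and the closed ball of radius $\e$ around an $\e$-interior point lies in $\Int W_e(\T)$.

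For $\xi,a\in\CC^k$ and $z=(z',z'')\in\CC^k\times\CC^k$ write $\xi\cdot z'=\sum_t\xi_tz'_t$ and
\begin{gather*}
\ell_\xi(z)=\xi\cdot z'+\bar\xi\cdot z'',\qquad
S_a(z)=\sum_{t=1}^k(z'_tT_t+z''_tT_t^*)-\ell_a(z)I,\\
F_{x,a}(z)=\|S_a(z)x\|^2,\qquad x\in H .
\end{gather*}
If a unit vector $x$ has value $\la$, then $S_\la(z)x\perp x$, and so
\begin{equation}\label{variance}
F_{x,a}=F_{x,\la}+|\ell_{\la-a}|^2 .
\end{equation}
For a form $F$ on $\CC^{2k}$ put $F^\flat(z)=F(z',0)+F(0,z'')$. A form $\Psi\ge0$ is \emph{normalized} if $\Psi=\Psi^\flat$ and $\Psi\le1$ at each of the $2k$ coordinate vectors. Examples are the squared Euclidean norm $|z|^2$, and $F_{x,a}^\flat$ for a unit vector $x$ with value $a$.

Let $E(x)$ be the span of $x$ and all $T_tx$, $T_t^*x$. Vectors $x,y$ are \emph{separated} if $E(x)\perp E(y)$. For fixed $y$, such $x$ form a subspace of finite codimension. If $v=\sum c_mx_m$ with mutually separated unit vectors $x_m$, then
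\begin{equation}\label{additive}
\langle\T v,v\rangle=\sum|c_m|^2\langle\T x_m,x_m\rangle,\qquad
F_{v,a}=\sum|c_m|^2F_{x_m,a}.
\end{equation}

Fix a countable dense set $\Lambda\subset\Int W_e(\T)$. By Lemma \ref{codim} and induction, there is a sequence of mutually separated unit vectors with values in $\Lambda$, each value occurring infinitely often. We call these vectors \emph{atoms}. The forms $F_{x,\la}$ range over a bounded set in a finite-dimensional space. Hence, after discarding some atoms, we may also assume that
\begin{equation}\label{close}
|F_{x,\la}(z)-F_{x',\la}(z)|\le\frac{\e^2}{30}|z|^2
\end{equation}
whenever the atoms $x,x'$ have the same value $\la$.

A \emph{reservoir} is the closed span of a set of atoms in which every value from $\Lambda$ occurs infinitely often. Reservoirs have two properties.
\begin{itemize}
\item[(R1)] Each reservoir contains infinitely many reservoirs spanned by disjoint sets of atoms. Vectors taken from different ones are separated.
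\item[(R2)] Given $\mu\in\Int W_e(\T)$ and finitely many vectors of $H$, each reservoir contains a unit vector with value $\mu$ orthogonal to all of them.
\end{itemize}
The first is clear. For the second, write $\mu$ as a finite convex combination of points of $\Lambda$. By \eqref{additive}, the reservoir contains infinitely many mutually separated unit vectors with value $\mu$, and all unit vectors in their span have this value.

\subsection{Forms of width two}

Let $\V$ be the algebraic direct sum of countably many finite-dimensional spaces $\V_i$, called \emph{blocks}. A linear functional on $\V$ is \emph{local} if it depends on the component in one block only. For a form $G$ on $\V$, and $\z\in\V$ with components $\z_i\in\V_i$, put $G^\circ(\z)=\sum_iG(\z_i)$.

Let $\W$ be the cone of convergent sums of forms $|\phi+\psi|^2$ with $\phi,\psi$ local. It contains every nonnegative form depending on at most two blocks. For $0<\kappa\le1$, an \emph{elementary form} is
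\[
e=|\phi+\psi|^2+\kappa|\phi|^2+\kappa|\psi|^2,
\]
where $\phi,\psi$ are local and either belong to different blocks or $\psi=0$. Let $\D$ be the cone of convergent sums of elementary forms. It contains every nonnegative form depending on one block. Both cones are closed under convergent countable sums.

We say that a form $\Sigma$ \emph{controls} a functional $s$ if
\[
s=\sum_mp_m\sigma_m,\qquad \Sigma=\sum_mp_m|\sigma_m|^2,
\]
where $p_m\ge0$, $\sum p_m\le1$, and the $\sigma_m$ are local, with finitely many for each block. In this case $|s|^2\le\Sigma$.

\begin{lemma}\label{cones}
\begin{itemize}
\item[(a)] Let $G,\Theta\ge0$ be forms with $\Theta=\Theta^\circ$. If $G-\kappa G^\circ-\Theta\in\W$, then $G-\Theta\in\D$.
\item[(b)] Let $\Sigma$ control $s$, and let $M\ge2+8/\kappa$. If $e$ is elementary, with functionals $\phi,\psi$, then
\[
e+M\Sigma-|\phi+\psi+s|^2\in\D .
\]
In particular, $M\Sigma-|s|^2\in\D$.
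\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $F:=G-\kappa G^\circ-\Theta=\sum|\phi_m+\psi_m|^2$, where for each $m$ the blocks are different or $\psi_m=0$. Then $F^\circ=\sum(|\phi_m|^2+|\psi_m|^2)$, so $F+\kappa F^\circ\in\D$. Now
\[
G-\Theta=(F+\kappa F^\circ)+\kappa(\kappa G^\circ+\Theta),
\]
and the last term is a sum of nonnegative forms depending on one block.

(b) Adding a zero functional, we may assume that $\sum p_m=1$. For any local $\alpha,\beta$, the form
\[
[\alpha,\beta]:=|\alpha-\beta|^2+|\alpha|^2+|\beta|^2=2|\alpha|^2+2|\beta|^2-2\Re\alpha\bar\beta
\]
belongs to $\D$. With $c=\sqrt{\kappa/2}$ we have
\begin{align*}
\sum_mp_m\bigl([c\phi,\sigma_m/c]+[c\psi,\sigma_m/c]\bigr)
&=\kappa|\phi|^2+\kappa|\psi|^2+\frac8\kappa\Sigma-2\Re(\phi+\psi)\bar s,\\
\frac12\sum_{m,m'}p_mp_{m'}[\sigma_m,\sigma_{m'}]&=2\Sigma-|s|^2 .
\end{align*}
The required form is the sum of these two and $(M-2-8/\kappa)\Sigma$.
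\end{proof}

\section{Completing an orthonormal system}

The next proposition will supply the vectors $u_n$ with $n\in Q$. It is here that pairs of lines replace finite families of lines.

\begin{proposition}\label{completion}
Let $K\subset H$ be a closed subspace, let $g:\V\to K$ be linear, and put $G(\z)=\|g(\z)\|^2$. Suppose that $K$ contains a reservoir $H_0$ orthogonal to $g(\V)$. For each $n$ in an infinite set $Q\subset\NN$, let there be given an $\e$-interior point $a_{nn}$, a set $I_n$ of blocks, and a functional $s_n$ which vanishes on these blocks and is controlled by a form $\Sigma_n$. Assume that any two blocks, distinct or not, belong to $I_n$ for infinitely many $n$, that $\sum_{n\in Q}\Sigma_n$ converges, and that
\[
G-M\sum_{n\in Q}\Sigma_n\in\D\qquad\text{for some } M\ge\max\{2+8/\kappa,\ 9/\e\}.
\]
Then $K$ has an orthonormal basis $(u_n)_{n\in Q}$ such that $\langle\T u_n,u_n\rangle=a_{nn}$, and $\langle g(\z),u_n\rangle=s_n(\z)$ whenever $\z$ lies in a block outside $I_n$.
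\end{proposition}

\begin{proof}
We construct the vectors one at a time, in an order specified in Step (B). If $U\subset Q$ is the finite set of indices already used, put
\[
K_U=K\cap\{u_m:m\in U\}^\perp,\qquad L_U=\overline{\Pi_{K_U}g(\V)},\qquad N_U=K_U\ominus L_U .
\]
Note that $N_U=K_U\cap g(\V)^\perp$. Let
\[
G_U(\z)=\|\Pi_{K_U}g(\z)\|^2=G(\z)-\sum_{m\in U}|\langle g(\z),u_m\rangle|^2 .
\]
We maintain the condition
\begin{equation}\label{invariant}
D_U:=G_U-M\sum_{m\in Q\setminus U}\Sigma_m\in\D,
\end{equation}
which holds for $U=\emptyset$.

\medskip
(A) \emph{One step.} Suppose we are given $n\in Q\setminus U$, a vector $y\in K$, and a decomposition $D_U=e+D'$. Here $D'\in\D$, and $e$ is an elementary form, possibly zero, whose functionals $\phi,\psi$ depend only on blocks from $I_n$. Put
\[
f=M^{-1/2}(\phi+\psi)+s_n .
\]
Then $|f|^2\le\frac2M(e+M\Sigma_n)\le\frac2MG_U$. By the Riesz theorem, there is $v\in L_U$ with $\|v\|^2\le2/M$ and $\langle g(\z),v\rangle=f(\z)$ for all $\z$. Let
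\[
b=M^{-1/2}\frac{\Pi_{N_U}y}{\|\Pi_{N_U}y\|},
\]
with $b=0$ if the denominator vanishes. Set $q=v+b$ and $\tau=\|q\|^2$, so that $\tau\le3/M\le\e/3$. The point
\[
\mu=a_{nn}-\frac{\langle\T q,q\rangle-\tau a_{nn}}{1-\tau}
\]
satisfies $\|\mu-a_{nn}\|_\infty\le2\tau/(1-\tau)\le\e$. By (R2), there is a unit vector $x\in H_0$ with value $\mu$ which is orthogonal to $E(q)$, to $y$, and to all $u_m$, $m\in U$. In particular, $x\in N_U$. Define
\[
u_n=q+\sqrt{1-\tau}\,x .
\]
This is a unit vector in $K_U$ with value $a_{nn}$, and
\begin{equation}\label{step}
\langle g(\z),u_n\rangle=f(\z),\qquad
\langle u_n,\Pi_{N_U}y\rangle=M^{-1/2}\|\Pi_{N_U}y\| .
\end{equation}
On the blocks outside $I_n$ we have $f=s_n$, as required. Finally, Lemma \ref{cones}(b) gives
\[
D_{U\cup\{n\}}-D'=\Bigl(1-\frac1M\Bigr)e+\Bigl(\frac eM+M\Sigma_n-|f|^2\Bigr)\in\D .
\]
So \eqref{invariant} persists, and the terms of $D'$ remain available for later steps.

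\medskip
(B) \emph{The order of the steps.} Let $(y_r)$ list a countable dense subset of $K$. Let $(\z^{(r)})$ list a basis of $\V$ whose vectors lie in single blocks. In both lists, repeat each element infinitely often. We proceed in rounds.

Round $r$ starts with a step for the least unused $n\in Q$, with $e=0$ and $y=y_r$. Next put $\z=\z^{(r)}$, and expand the current form $D_U$ into elementary forms. Select finitely many terms $e$ with $e(\z)>0$ whose values at $\z$ add up to at least $D_U(\z)/2$. For each of them perform a step with $y=0$, using a new $n$ such that $I_n$ contains the blocks of $e$.

In such a step, the block of $\z$ is one of the blocks of $e$. Hence $s_n(\z)=0$, and exactly one of $\phi(\z),\psi(\z)$ is nonzero. Therefore $|f(\z)|^2\ge e(\z)/(2M)$. Altogether, the second part of the round decreases $G_U(\z)$ by at least $D_U(\z)/(4M)$, where $D_U$ is the form that we expanded.

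\medskip
(C) \emph{Completeness.} Every $n\in Q$ is eventually used. Fix $\z$ from the basis of $\V$. Since $G_U(\z)$ is nonnegative and nonincreasing, Step (B) shows that $D_U(\z)\to0$ along the rounds devoted to $\z$. The tail $\sum_{m\in Q\setminus U}\Sigma_m(\z)$ also tends to zero, so $G_U(\z)\to0$. Thus $g(\V)$ lies in the closed span of the vectors $u_n$.

It follows that $N:=K\cap\{u_n:n\in Q\}^\perp$ is the intersection of the decreasing sequence of subspaces $N_U$. Let $y$ belong to our dense set. At the first step of any round with $y_r=y$, \eqref{step} and $u_n\perp N$ give
\[
M^{-1/2}\|\Pi_{N_U}y\|=\langle u_n,\Pi_{N_U}y-\Pi_Ny\rangle\le\|\Pi_{N_U}y-\Pi_Ny\| .
\]
The right-hand side tends to zero. Hence $\Pi_Ny=0$, and $N=\{0\}$ by density.
\end{proof}

\section{Prescribing matrix entries on $2$-admissible sets}\label{sec:main}

We first prepare vectors whose forms $F_{x,a}$ are large. The following lemma is a version of the little Grothendieck inequality, see \cite[Section 5]{Pisier}. It makes our constants independent of $k$. We include the standard Gaussian proof.

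\begin{lemma}\label{groth}
If $\Psi$ is normalized, then there are finitely many $\xi_r\in\CC^k$ with $\|\xi_r\|_\infty\le1$, and numbers $c_r\ge0$ with sum $1$, such that
\[
\sum_rc_r\bigl(|\xi_r\cdot z'|^2+|\bar\xi_r\cdot z''|^2\bigr)\ge\frac13\Psi(z).
\]
\end{lemma}

\begin{proof}
Choose a form $\Gamma$ on $\CC^k$, equal to $1$ at the coordinate vectors, with $\Gamma(y)\ge\frac12(\Psi(y,0)+\Psi(0,\bar y))$. Let $\gamma$ be a centred circular complex Gaussian vector with $\mathbb E|\gamma\cdot y|^2=\Gamma(y)$, and put $\xi_t=\gamma_t/|\gamma_t|$. Conditioning on $\gamma_t$, and using $\mathbb E|\gamma_t|=\sqrt\pi/2$, we get $\mathbb E\,\xi_t\bar\gamma_{t'}=\frac{\sqrt\pi}2\,\mathbb E\,\gamma_t\bar\gamma_{t'}$. Hence
\[
\mathbb E\,(\xi\cdot y)\overline{(\gamma\cdot y)}=\frac{\sqrt\pi}{2}\,\Gamma(y),
\]
and $\mathbb E|\xi\cdot y|^2\ge\frac\pi4\Gamma(y)$ by the Cauchy--Schwarz inequality. By Carath\'eodory's theorem, the form $\mathbb E|\xi\cdot y|^2$ is a finite convex combination of forms $|\xi_r\cdot y|^2$ with $\|\xi_r\|_\infty\le 1$. Add the inequalities for $y=z'$ and $y=\overline{z''}$, and note that $\pi/8>1/3$.
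\end{proof}

\begin{lemma}\label{padding}
Let $a$ be $\e$-interior, and let $H'$ be a reservoir.
\begin{itemize}
\item[(a)] If a unit vector $v$ in the closed span of the atoms has value $a$, then there is a unit vector $v'\in H'$ with value $a$ such that $F_{v,a}\le F_{v',a}+\frac{\e^2}{30}|z|^2$.
\item[(b)] If $\Psi$ is normalized, then there is a unit vector $w\in H'$ with value $a$ such that $F_{w,a}\ge\frac{\e^2}6(\Psi+F_{w,a}^\flat)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replace the atoms in the expansion of $v$ by distinct atoms of $H'$ with the same values. Then use \eqref{variance}, \eqref{additive} and \eqref{close}.

(b) Take $c_r,\xi_r$ from Lemma \ref{groth}. By (R1) and (R2), there are mutually separated unit vectors $x_{r,m}$, $m=0,1,2$, with values $a+\e\zeta^m\xi_r$. The unit vector $w_1=\sum_{r,m}\sqrt{c_r/3}\,x_{r,m}$ has value $a$. By \eqref{variance} and \eqref{additive},
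\[
F_{w_1,a}(z)\ge\e^2\sum_{r,m}\frac{c_r}3\bigl|\zeta^m\xi_r\cdot z'+\zeta^{-m}\bar\xi_r\cdot z''\bigr|^2\ge\frac{\e^2}3\Psi(z),
\]
because the mixed terms cancel in the sum over $m$. Repeat the argument, each time in a new reservoir inside $H'$. This gives mutually separated unit vectors $w_1,w_2,\dots$ with value $a$ such that $F_{w_{q+1},a}\ge\frac{\e^2}3F_{w_q,a}^\flat$. For $w=\sum_{q\ge1}2^{-q/2}w_q$ we obtain
\[
F_{w,a}=\sum_q2^{-q}F_{w_q,a}\ge\frac{\e^2}6\Bigl(\Psi+\sum_q2^{-q}F^\flat_{w_q,a}\Bigr)=\frac{\e^2}6(\Psi+F_{w,a}^\flat).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin by fixing the following data.

(1) Let $Q$ be as in the definition of $2$-admissibility, and let $P=\NN\setminus Q$. Removing a point from $Q$, we may assume that $P\ne\emptyset$. Put $a_{nj}=0$ outside $B\cup\Delta$. Set aside a reservoir $H_0$. Whenever a vector is chosen below, it is taken from a new reservoir, spanned by atoms which lie outside $H_0$ and outside all the other reservoirs used. This is possible by (R1).

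(2) Choose the parameters from the table
\[
\begin{array}{l|cccc}
&\kappa&M&\theta_1&\theta_2\\ \hline
\text{symmetric case}&1/2&18/\e&9/250&9\e/250\\
\text{general case}&\e^2/30&300/\e^2&9\e^2/2500&9\e^2/2500
\end{array}
\]
In both cases $M\ge\max\{2+8/\kappa,9/\e\}$, and
\begin{equation}\label{param}
\e\sqrt{\theta_1\theta_2}=9\delta,\qquad \theta_2\le\theta_1\le\frac12,\qquad
\theta_2\le\frac\e4,\qquad 54M\delta^2\le\frac{\e^2}{60}.
\end{equation}

(3) Put $\beta_{nj}=\|a_{nj}\|_\infty+\|a_{jn}\|_\infty$ for $n\ne j$, and $\beta_{nn}=0$. The symmetric matrix $\beta$ has norm at most $2\delta$. The vector $\omega=\sum_{m\ge0}(\beta/3\delta)^m\omega^0$, where $\omega^0=(2^{-n})_{n\ge1}$, has positive entries and satisfies $\beta\omega\le3\delta\omega$. Hence the numbers $p_{nj}=\beta_{nj}\omega_j/(3\delta\omega_n)$ satisfy
\begin{equation}\label{weights}
\sum_jp_{nj}\le1,\qquad p_{nj}p_{jn}=\frac{\beta_{nj}^2}{9\delta^2}.
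\end{equation}
Let $\hat a_{nj}=a_{nj}/\beta_{nj}$ if $\beta_{nj}>0$, and $\hat a_{nj}=0$ otherwise. Then $\|\hat a_{nj}\|_\infty+\|\hat a_{jn}\|_\infty\le1$.

(4) Let $\V$ consist of the finitely supported families $\z=(z_j)_{j\in P}$, where $z_j=(z'_j,z''_j)\in\CC^{2k}$. The variable $z'_j$ corresponds to column $j$, and $z''_j$ to row $j$. In the general case these are two different blocks. In the symmetric case they form one block $z_j$. For $n\in\NN$ put
\[
s_n(\z)=\sum_{j\in P\setminus\{n\}}\bigl(a_{nj}\cdot z'_j+\overline{a_{jn}}\cdot z''_j\bigr).
\]
Give each of the two functionals with index $j$ the weight $p_{nj}/2$. By \eqref{weights}, $s_n$ is then controlled by
\[
\Sigma_n(\z)=18\delta^2\sum_{j\in P}p_{jn}\bigl(|\hat a_{nj}\cdot z'_j|^2+|\overline{\hat a_{jn}}\cdot z''_j|^2\bigr).
\]
Since $\sum_np_{jn}\le1$, there are normalized forms $\Psi_j$ such that
\begin{equation}\label{theta}
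\Theta(\z):=M\sum_{n\in\NN}\Sigma_n(\z)=18M\delta^2\sum_{j\in P}\Psi_j(z_j).
\end{equation}
We abbreviate $S_j=S_{a_{jj}}$ and $F_j[x]=F_{x,a_{jj}}$.

\medskip
(A) \emph{The entries in $P\times P$.} For $j<l$ in $P$, choose unit vectors $x_0,x_1,x_2$ such that $x_m$ has value $a_{jj}+\e(\zeta^m\hat a_{lj}+\zeta^{-m}\hat a_{jl})$. Put
\[
y_{jl}=\frac{x_0+x_1+x_2}{\sqrt3},\qquad y_{lj}=\frac{x_0+\zeta x_1+\zeta^2x_2}{\sqrt3}.
\]
These two vectors are orthonormal, both have value $a_{jj}$, and
\[
\langle\T y_{jl},y_{lj}\rangle=\e\hat a_{lj},\qquad\langle\T y_{lj},y_{jl}\rangle=\e\hat a_{jl}.
\]
For $j,l\in P$ let $c_{jl}=\theta_1p_{jl}$ if $j<l$, and $c_{jl}=\theta_2p_{jl}$ if $j>l$. Put $c_{jj}=1-\sum_{l\in P\setminus\{j\}}c_{jl}\ge1/2$. Choose a unit vector $y_{jj}$ with value
\[
a_{jj}-c_{jj}^{-1}\sum_{l\in P,\ l<j}c_{jl}(a_{ll}-a_{jj}).
\]
This is possible because the point lies within $4\theta_2\le\e$ of $a_{jj}$. The vectors
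\[
v_j=\sum_{l\in P}\sqrt{c_{jl}}\,y_{jl},\qquad j\in P,
\]
are orthonormal, and $v_j$ has value $a_{jj}$. For $j\ne l$, \eqref{param} and \eqref{weights} yield
\[
\langle\T v_j,v_l\rangle=\sqrt{c_{jl}c_{lj}}\;\e\hat a_{lj}=3a_{lj}.
\]

\medskip
(B) \emph{The vectors $u_j$, $j\in P$.} By Lemma \ref{padding}(a), choose a unit vector $v'_j$ with value $a_{jj}$ and
\begin{equation}\label{twin}
F_j[v_j]\le F_j[v'_j]+\frac{\e^2}{30}|z|^2 .
\end{equation}
Since $\|T_t-a_{jj}^{(t)}\|\le2$ for each coordinate $a_{jj}^{(t)}$ of $a_{jj}$, the form
\[
\Xi_j=\frac14\sum_{l\in P\setminus\{j\}}p_{jl}F_j[y_{jl}]^\flat
\]
is normalized. Apply Lemma \ref{padding}(b) to the average of the five normalized forms $\Psi_j$, $|z|^2$, $\Xi_j$, $F_j[v_j]^\flat$ and $F_j[v'_j]^\flat$. We get a unit vector $w_j$ with value $a_{jj}$ such that
\begin{equation}\label{pad}
F_j[w_j]\ge\frac{\e^2}{30}\bigl(\Psi_j+|z|^2+\Xi_j+R_j^\flat\bigr),
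\end{equation}
where $R_j=F_j[v_j]+F_j[v'_j]+F_j[w_j]$. Define
\[
u_j=\frac{v_j+v'_j+w_j}{\sqrt3}.
\]
These vectors are orthonormal, and $\langle\T u_j,u_l\rangle=a_{lj}$ for all $j,l\in P$.

\medskip
(C) \emph{The Gram form.} Put $h(\z)=\sum_{j\in P}S_j(z_j)u_j$ and $\Phi(\z)=\|h(\z)\|^2$. We claim that
\begin{equation}\label{claim}
\Phi-\kappa\Phi^\circ-\Theta\in\W .
\end{equation}
Below, a form on $\CC^{2k}$ with subscript $j$ is evaluated at $z_j$, and all indices run over $P$. By separation,
\[
3\Phi=A+\sum_j\bigl(F_j[v'_j]+F_j[w_j]\bigr),
\]
where
\[
A(\z)=\sum_jc_{jj}F_j[y_{jj}]+\sum_{j<l}\bigl\|\sqrt{c_{jl}}\,S_j(z_j)y_{jl}+\sqrt{c_{lj}}\,S_l(z_l)y_{lj}\bigr\|^2 .
\]

In the symmetric case, $A\in\W$ and $3\Phi^\circ=\sum_jR_j$. Thus $3(\Phi-\kappa\Phi^\circ-\Theta)-A$ is the sum over $j$ of the forms
\[
\tfrac12\bigl(F_j[v'_j]+F_j[w_j]-F_j[v_j]\bigr)-54M\delta^2\Psi_j .
\]
They are nonnegative by \eqref{twin}, \eqref{pad} and \eqref{param}, and each depends on one block. This proves \eqref{claim}.

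In the general case, write $\theta=\theta_1=\theta_2$ and note that $3\Phi^\circ=\sum_jR_j^\flat$. For $j<l$ decompose
\[
\sqrt{p_{jl}}\,S_j(z_j)y_{jl}=X_1+X_2,\qquad\sqrt{p_{lj}}\,S_l(z_l)y_{lj}=Y_1+Y_2,
\]
where $X_1,X_2,Y_1,Y_2$ depend linearly on $z'_j,z''_j,z'_l,z''_l$, respectively. Then
\[
2\Re\langle X_1+X_2,Y_1+Y_2\rangle+2p_{jl}F_j[y_{jl}]^\flat+2p_{lj}F_l[y_{lj}]^\flat=\sum_{m,m'=1}^2\|X_m+Y_{m'}\|^2
\]
belongs to $\W$. Multiply by $\theta$, sum over $j<l$, and add $\sum_jF_j[v_j]\in\W$. This shows that $A':=A+8\theta\sum_j\Xi_j\in\W$. Now $3(\Phi-\kappa\Phi^\circ-\Theta)-A'$ is the sum over $j$ of the forms
\[
F_j[v'_j]+F_j[w_j]-\kappa R_j^\flat-54M\delta^2\Psi_j-8\theta\,\Xi_j .
\]
They are nonnegative by \eqref{pad}, since none of $\kappa$, $54M\delta^2$, $8\theta$ exceeds $\e^2/30$. Each depends on two blocks, so \eqref{claim} holds again.

\medskip
(D) \emph{The vectors $u_n$, $n\in Q$.} Let $K=\{u_j:j\in P\}^\perp$, $g=\Pi_Kh$ and $G(\z)=\|g(\z)\|^2$. By Step (B), $\langle h(\z),u_n\rangle=s_n(\z)$ for $n\in P$. Hence $G=\Phi-\sum_{n\in P}|s_n|^2$, and by \eqref{theta},
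\[
G-M\sum_{n\in Q}\Sigma_n=(\Phi-\Theta)+\sum_{n\in P}\bigl(M\Sigma_n-|s_n|^2\bigr).
\]
This form belongs to $\D$ by \eqref{claim} and Lemma \ref{cones}. The reservoir $H_0$ lies in $K$ and is orthogonal to $g(\V)$.

For $n\in Q$, let $I_n$ consist of the blocks whose lines are free at position $n$. (In the symmetric case, row $j$ and column $j$ have the same free positions.) Then $s_n$ vanishes on these blocks. By $2$-admissibility, any two blocks belong to infinitely many sets $I_n$. So Proposition \ref{completion} provides an orthonormal basis $(u_n)_{n\in Q}$ of $K$ with the required diagonal entries. Together with $(u_j)_{j\in P}$, it forms an orthonormal basis of $H$.

Let $n\in Q$ and $j\in P$. If $(n,j)\in B$, take $\z$ with only $z'_j$ nonzero. Then
\[
\langle\T u_j,u_n\rangle\cdot z'_j=\langle g(\z),u_n\rangle=s_n(\z)=a_{nj}\cdot z'_j,
\]
so $\langle\T u_j,u_n\rangle=a_{nj}$. If $(j,n)\in B$, the same argument with $z''_j$ gives $\langle\T u_n,u_j\rangle=a_{jn}$. Since $B$ does not meet $Q\times Q$, the proof is complete.
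\end{proof}

\section{Necessary conditions}

\subsection{Split sets}

The following obstruction applies to an arbitrary set $B$.

\begin{proposition}\label{necessary}
Let $B$ be universal. If two lines have infinitely many common prescribed positions, then they have infinitely many common free positions.
\end{proposition}

\begin{proof}
Let the lines have indices $j$ and $l$. Fix $m\in\NN$, put $k=2m$, and write $H=H_1\oplus\dots\oplus H_k$ with infinite-dimensional summands. Let $T_t$ be the unilateral shift on $H_t$ and zero on $H_t^\perp$. The convex set $W_e(\T)$ contains the unit disc of every coordinate axis, so $0$ is $\e$-interior for some $\e$. Let $\delta$ be given by universality, and put $\rho=\delta/k$.

Choose distinct common prescribed positions $n_1,\dots,n_m\notin\{j,l\}$. At position $n_r$ of both lines, prescribe the vector with coordinates $r$ and $m+r$ equal to $\rho$, and all other coordinates zero. Prescribe zeros on the rest of $B\cup\Delta$. Then \eqref{sums} holds, so some basis $(u_n)$ realizes this array.

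For $1\le r\le m$, let $x_r=T_ru_j$ if the first line is a column, and $x_r=T_r^*u_j$ if it is a row. Similarly, let $y_r$ be $T_{m+r}u_l$ or $T^*_{m+r}u_l$, according to the type of the second line. We have $x_r\in H_r$ and $y_{r'}\in H_{m+r'}$. So, by Parseval's identity, the $m\times m$ matrices
\[
C_n=\bigl(\langle x_r,u_n\rangle\overline{\langle y_{r'},u_n\rangle}\bigr)_{r,r'=1}^m
\]
add up to zero. Each has rank at most one, and $C_{n_1}+\dots+C_{n_m}=\rho^2I$. Any other $C_n$ vanishes unless $n$ is free in both lines. Hence there are at least $m$ common free positions, and $m$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Clearly (c) implies (b), and (c) implies (a) by Theorem \ref{main}. Assume (a) or (b), and let $\NN=P\cup Q$ be the given partition. Any two lines with indices in $P$ have infinitely many common free positions; under (a), this follows from Proposition \ref{necessary}. All but finitely many of these positions lie in $Q$. Lines with indices in $Q$ are free at all but finitely many positions of $Q$. Consequently, any two lines have infinitely many common free positions in $Q$.

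List the pairs of lines, each infinitely often. Choose $n_1<n_2<\dots$ in $Q$ so that $n_s$ is free in the $s$-th pair and in all lines with indices $n_1,\dots,n_{s-1}$. The set $\{n_1,n_2,\dots\}$ shows that $B$ is $2$-admissible.
\end{proof}

In particular, the complement of a block three-diagonal pattern with finite blocks is never universal. This contrasts with the existence of block three-diagonal representations for all operators, see \cite{PPW}.

\subsection{The size of the entries}

\begin{proposition}\label{sharp}
Let $k=1$ and $0<\e\le1/8$. The conclusion of Theorem \ref{main} can fail
\begin{itemize}
\item[(a)] for the admissible set $\{(1,2),(2,1)\}$, whenever $\delta>6\e^{3/2}$;
\item[(b)] for a $2$-admissible set, whenever $\delta>256\e^3$.
\end{itemize}
\end{proposition}

\begin{proof}
In both examples we take $a_{12}=a_{21}=i\delta$, and all other prescribed off-diagonal entries are zero. Write $T=X+iY$ with $X,Y$ selfadjoint. Suppose that $(u_n)$ realizes the array, and let $X_{nj},Y_{nj}$ be the matrix entries of $X,Y$ in this basis. Then $X_{21}=0$ and $Y_{21}=\delta$.

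(a) Let $T$ be diagonal, with the four eigenvalues $\pm\frac12\pm2i\e$, each of infinite multiplicity. Then $W_e(T)$ is the rectangle with these vertices. Take $a_{11}=-a_{22}=\frac12-2\e$ and $a_{nn}=0$ for $n\ge3$; these points are $\e$-interior. The projection $E=X+\frac12I$ commutes with $Y$, and $\|(I-E)u_1\|^2=\|Eu_2\|^2=2\e$. Therefore
\[
\delta=|\langle Yu_1,u_2\rangle|\le\|Y\|\bigl(\|Eu_2\|+\|(I-E)u_1\|\bigr)=4\sqrt2\,\e^{3/2}<6\e^{3/2}.
\]

(b) Divide $Q=\{3,4,\dots\}$ into six infinite sets, one for each pair among the four lines with index $1$ or $2$. Let $B$ consist of all off-diagonal entries of these four lines, except that each $n\in Q$ is left free in the two lines of its pair. Then $B$ is $2$-admissible.

Let $X$ be diagonal, with eigenvalues $0,\pm\frac12$ of infinite multiplicity, and let $Y=16\e X^2$. Then $T$ is a contraction, and $W_e(T)$ is the triangle with vertices $0$ and $\pm\frac12+4i\e$. The point $2i\e$ is $\e$-interior, and we take $a_{nn}=2i\e$ for all $n$. Since $X_{21}=X_{12}=0$,
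\[
\delta=16\e\langle Xu_1,Xu_2\rangle=16\e\sum_{n\ge3}X_{n1}\overline{X_{n2}} .
\]
Let $j\in\{1,2\}$. If $n\ge3$ is prescribed in both lines of index $j$, then $X_{nj}=0$. So in a nonzero term, $n$ is prescribed in exactly one line of each index. Then $X_{nj}+iY_{nj}=0$ or $X_{nj}-iY_{nj}=0$, and hence $|X_{nj}|=|Y_{nj}|$ for $j=1,2$. It follows that $\delta\le16\e\|Y\|^2=256\e^3$.
\end{proof}

\subsection{Arbitrary sets}

Let $\Omega$ be the countable set of finite sequences of positive integers, and let $|\sigma|$ be the length of $\sigma\in\Omega$. A \emph{tree} is a nonempty subset of $\Omega$ closed under taking initial segments. Trees form a closed subset of $\{0,1\}^\Omega$. We use the classical fact that the set of trees with an infinite branch is complete analytic, and so not Borel \cite[Theorem 27.1]{Kechris}.

\begin{proof}[Proof of Theorem \ref{borel}]
Let $S$ be the unilateral shift. Since $W_e(S)$ is the closed unit disc, the class of universal sets satisfies the assumptions on $\mathcal C$. So it suffices to prove the second assertion.

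Identify $\NN$ with $\Omega$. Let $(\alpha_d)_{d\ge0}$ list the two-element subsets of $\Omega$, each infinitely often. For a tree $\mathfrak t$, let $B(\mathfrak t)$ consist of the pairs $(\sigma,\tau)$, $\sigma\ne\tau$, for which none of the following holds:
\begin{itemize}
\item[(1)] $\sigma,\tau\in\mathfrak t$, and one of them extends the other;
\item[(2)] $\tau\in\alpha_{|\sigma|}$;
\item[(3)] $\sigma\in\alpha_{|\tau|}$.
\end{itemize}
The set $B(\mathfrak t)$ is symmetric and depends continuously on $\mathfrak t$. It is enough to show that $B(\mathfrak t)\in\mathcal C$ if and only if $\mathfrak t$ has an infinite branch.

Suppose that there is an infinite branch, and let $Q$ be the set of its initial segments. By (1), $B(\mathfrak t)$ does not meet $Q\times Q$. Given two lines, there are infinitely many $d$ such that $\alpha_d$ contains their indices. For such $d$, the element of $Q$ of length $d$ is free in both lines, unless it equals one of the two indices. So $B(\mathfrak t)$ is $2$-admissible and belongs to $\mathcal C$.

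Conversely, let the matrix of $S$ in a basis $(u_\sigma)$ equal $19/20$ on $\Delta$ and vanish on $B(\mathfrak t)$. Then
\[
\|(S^*-I)u_\sigma\|^2\le\|(S-I)u_\sigma\|^2=\frac1{10}.
\]
Hence, in each line, the squared moduli of the off-diagonal entries add up to at most $1/10$. Let the matrix $L_1$ retain the off-diagonal entries of $S$ of type (2). Let $L_2$ retain those of type (3) which are not of type (2). Each row of $L_1$ has at most two nonzero entries, so
\[
\|L_1x\|^2\le2\sum_{\sigma,\tau}|(L_1)_{\sigma\tau}|^2|x_\tau|^2\le\frac15\|x\|^2 .
\]
The same estimate holds for $L_2^*$, and so $\|L_1+L_2\|\le2/\sqrt5<1$. Put $N=S-L_1-L_2$. Then $S^*N=I-S^*(L_1+L_2)$ is invertible, and therefore $N$ is Fredholm of index $-1$. All nonzero off-diagonal entries of $N$ are of type (1).

For $\sigma\in\mathfrak t$, let $N_\sigma$ be the compression of $N$ to the closed span of those $u_\tau$ for which $\tau\in\mathfrak t$ equals or extends $\sigma$. The operator $N$ is the direct sum of $N_\emptyset$ and $\frac{19}{20}I$, so $N_\emptyset$ is Fredholm of nonzero index.

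Suppose that $N_\sigma$ is Fredholm of nonzero index. Deleting the row and the column of index $\sigma$ preserves this property. What remains is the direct sum of the operators $N_{\sigma'}$ over the immediate successors $\sigma'\in\mathfrak t$ of $\sigma$. The summands of a Fredholm direct sum are Fredholm, and their indices add up. Hence some $N_{\sigma'}$ has nonzero index. Iterating, we obtain an infinite branch of $\mathfrak t$.
\end{proof}

Each set $B(\mathfrak t)$ satisfies condition (b) of Theorem \ref{split}. Thus that condition alone does not imply universality for general sets.

\section{Periodic families of diagonals and tuples of powers}

\begin{proof}[Proof of Corollary \ref{periodic}]
Fix an integer $m>\max\{5,5/\rho\}$, and let
\[
D=\{d\in\ZZ:\ \dist(d,m^r\ZZ)\ge m^{r-1}\ \text{ for } r=1,2,3\}.
\]
This set is symmetric, does not contain $0$, and has period $m^3$. Its complement has density at most $1/m+2/m+2/m<\rho$.

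Put $B=\{(n,j):n-j\in D\}$, and let $Q$ consist of the positive integers whose residues modulo $m^3$ lie in $[0,m^2)$. Differences of elements of $Q$ violate the condition with $r=3$, so $B\cap(Q\times Q)=\emptyset$. Given $j,l\in\NN$, choose $n_0\equiv j\pmod m$ with $l\le n_0<l+m$. If $n\equiv n_0\pmod{m^2}$, then $n-j$ violates the condition with $r=1$, and $n-l$ violates the one with $r=2$. The set $Q$ contains infinitely many such $n$. So $B$ is symmetric and $2$-admissible. The assumption on the array implies \eqref{sums} with $\delta=\e^{3/2}/250$, and Theorem \ref{main} applies.
\end{proof}

Finally, let $\widehat\sigma(T)$ denote the polynomial hull of the spectrum of $T\in B(H)$. If $0\in\Int\widehat\sigma(T)$, then $0\in\Int W_e(T,T^2,\dots,T^k)$ for every $k$, see \cite[Theorem 4.6]{MT18} and \cite[Theorem 2.2]{MT}. Applying Theorem \ref{main} to a multiple of this tuple, we obtain the following extension of \cite[Corollary 6.1]{MT}.

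\begin{corollary}
Let $T\in B(H)$ satisfy $0\in\Int\widehat\sigma(T)$, and let $k\in\NN$. There is $\delta>0$ such that, for every $2$-admissible set $B$, the tuple $(T,T^2,\dots,T^k)$ realizes each array on $B\cup\Delta$ for which the matrix $(\|a_{nj}\|_\infty)$, completed by zeros, has norm at most $\delta$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BBS} L.~B. Beasley, R.~A. Brualdi and B.~L. Shader, \emph{Combinatorial orthogonality}, in: Combinatorial and Graph-Theoretical Problems in Linear Algebra, Springer, 1993, 207--218.

\bibitem{BCPT} E.~G. Boman, D. Chen, O. Parekh and S. Toledo, \emph{On factor width and symmetric $H$-matrices}, Linear Algebra Appl. \textbf{405} (2005), 239--248.

\bibitem{Bourin} J.-C. Bourin, \emph{Compressions and pinchings}, J. Operator Theory \textbf{50} (2003), 211--220.

\bibitem{Fan} P. Fan, \emph{On the diagonal of an operator}, Trans. Amer. Math. Soc. \textbf{283} (1984), 239--251.

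\bibitem{Halmos} P.~R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem{Herrero} D.~A. Herrero, \emph{The diagonal entries of a Hilbert space operator}, Rocky Mountain J. Math. \textbf{21} (1991), 857--865.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LP} C.-K. Li and Y.-T. Poon, \emph{The joint essential numerical range of operators: convexity and related results}, Studia Math. \textbf{194} (2009), 91--104.

\bibitem{MT18} V. M\"uller and Yu. Tomilov, \emph{Circles in the spectrum and the geometry of orbits: a numerical ranges approach}, J. Funct. Anal. \textbf{274} (2018), 433--460.

\bibitem{MT19} V. M\"uller and Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595.

\bibitem{MT21} V. M\"uller and Yu. Tomilov, \emph{On interplay between operators, bases, and matrices}, J. Funct. Anal. \textbf{281} (2021), 109158.

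\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{Matrix representations of arbitrary bounded operators on Hilbert spaces}, J. Reine Angew. Math. (2024); arXiv:2206.14266.

\bibitem{MT25} V. M\"uller and Yu. Tomilov, \emph{On regularity of compressions and diagonals of operator functions}, arXiv:2512.15467.

\bibitem{PPW} S. Patnaik, S. Petrovic and G. Weiss, \emph{Universal block tridiagonalization in $B(H)$ and beyond}, in: The Mathematical Legacy of Victor Lomonosov, De Gruyter, 2020.

\bibitem{Pisier} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{Stout} Q.~F. Stout, \emph{Schur products of operators and the essential numerical range}, Trans. Amer. Math. Soc. \textbf{264} (1981), 39--47.

\end{thebibliography}

\end{document}
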